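\documentclass[11pt]{article}
\usepackage[width=170mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\MS}{{\rm MS}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mis}{{\rm mis}}
\newcommand{\cut}{{\rm cut}}
\allowdisplaybreaks

\title{Sharp convex liftings of the planar Mumford--Shah functional have infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convex lifting of the Mumford--Shah functional due to Alberti, Bouchitt\'e and Dal Maso was recently shown to have a gap in dimension two. We ask whether a better lifting removes the gap. We prove that, for a generic image in $L^2$, every lifting that inspects competitors near a bounded number of points at a time has a gap, even if derivatives of all orders and semidefinite constraints are allowed. The gap of the strongest such lifting tends to zero as the number of points grows. We also prove that a semidefinite lifting of accuracy $\varepsilon$, whatever its variables, has size at least $\exp(\varepsilon^{-c})$, and that the crack-tip admits no local calibration of any kind.
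\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be open and bounded. This paper concerns the Mumford--Shah functional \cite{MS}, in its homogeneous form and with a fidelity term:
\begin{align*}
\MS(v)=\int_\Omega|\nabla v|^2\,dx+\HH(S_v),\qquad F_g(v)=\MS(v)+\int_\Omega(v-g)^2\,dx .
\end{align*}
Here $v\in{\rm SBV}(\Omega)$, $S_v$ is its jump set and $g$ is a given image. The local structure of minimizers is the subject of the Mumford--Shah conjecture, proofs of which have recently appeared in \cite{Dea,OAI}. A central example is the crack-tip
\begin{align*}
\hat u(r,\theta)=\sqrt{\frac{2r}{\pi}}\,\sin\frac\theta2,\qquad -\pi<\theta<\pi,
\end{align*}
whose global minimality is due to Bonnet and David \cite{BD}; see also \cite{DDF}.

Since the functional is not convex, regularity theory does not tell whether a given candidate is a minimizer. For this purpose Alberti, Bouchitt\'e and Dal Maso \cite{ABD} introduced calibrations and, dual to them, the convex lifting
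\begin{align*}
F_{\rm lift}(w)=\sup_{\phi\in K}\int_{\Omega\times\R}\phi\cdot Dw,\qquad
K=\Big\{\phi=(\phi^x,\phi^t):\ \phi^t\ge\tfrac14|\phi^x|^2,\ \ \Big|\int_{t_1}^{t_2}\phi^x\,dt\Big|\le1\ \ \forall\, t_1,t_2\Big\}.
\end{align*}
This lifting is sharp in dimension one \cite{Cha}, and it underlies numerical methods for image segmentation \cite{PCBC}. Carioni and Patrini \cite{CP} have now proved that it is not sharp in dimension two, and that the crack-tip has no calibration in the sense of \cite{ABD}.

Their result leaves open whether the fault lies with this particular lifting or with the method. As observed in \cite{ABD}, a sharp convex lifting always exists in the abstract, but it may be no easier to use than the original problem. There are natural intermediate options. One can add derivatives of $v$ to the lifted variables, as in occupation measure relaxations \cite{FT,KR}. One can couple the values of $v$ at several points, or impose semidefinite constraints, as in the hierarchies of Sherali--Adams \cite{SA} and Lasserre \cite{Las}. Does any of these give a sharp lifting, and hence a calibration for every minimizer?

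We show that none does, and that sharpness is recovered only in the limit. The \emph{order} of a lifting is the number of points near which it inspects a competitor simultaneously; $F_{\rm lift}$ has order one. We put no restriction on what is measured near these points. Let $\m(g)$ be the infimum of $F_g$ on the unit square and let $\m_k(g)$ be the value of the strongest lifting of order $k$, semidefinite constraints included. Our main result (Theorems \ref{thm:generic} and \ref{thm:limit}) is that for a generic $g\in L^2$, in the sense of Baire,
\begin{align*}
\m_k(g)<\m(g)\quad\text{for every }k,\qquad\text{and}\qquad \lim_{k\to\infty}\m_k(g)=\m(g).
\end{align*}
Thus a generic image admits no calibration of any finite order. Two further results complete the picture. First, nonlocal variables do not help: every semidefinite program in which $g$ enters the objective linearly, and which computes $\m(g)$ up to $\varepsilon$ for $|g|\le1/\varepsilon$, has size at least $\exp(\varepsilon^{-c})$ (Theorem \ref{thm:size}). Second, the obstruction at the crack-tip is not caused by the form of $K$: there is no calibration made of nonnegative local terms, even if these depend arbitrarily on the restriction of $v$ to small balls (Theorem \ref{thm:tip}). This contains the main theorem of \cite{CP}.

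We close the introduction with the ideas of the proofs and their origin. All our lifted competitors are \emph{signed} combinations of true competitors which look like probability measures to an observer with a restricted view, a device familiar from \cite{AB}. For the crack-tip we take two translates of $\hat u$ whose graphs cross. Exchanging the graphs along a segment of the crossing line and smoothing them lowers the energy. The outcome is a two-valued function with branch points, which no local observer can tell from a pair of functions. Multivalued competitors of this type occur in \cite{Bra} for soap films and in \cite{KR} for vectorial integral functionals.

For higher orders we show that every Potts problem on a planar graph can be reproduced, with polynomial control of the errors, by an image supported in an arbitrarily small square. This brings in tools from discrete optimization: reductions in the spirit of \cite{DJPSY}, the parity obstruction of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch}, and the lower bounds of Lee, Raghavendra and Steurer \cite{LRS}. For linear programs on planar graphs, related size bounds are in \cite{AT,AFHMS}. The convergence of $\m_k$ combines Gobbino's nonlocal approximation \cite{Gob} with sampling, as for dense discrete problems \cite{VK}.

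\section{Preliminaries}

We refer to \cite{AFP} for the space ${\rm SBV}$. We write $\nu_v$ for the normal to $S_v$ and $v^\pm$ for the traces, and $\MS(v;A)$, $F_g(v;A)$ for the energies in a Borel set $A$. We often use slicing \cite[Section 3.11]{AFP}. If $v\in{\rm SBV}(\Omega)$ and $|\xi|=1$, the restriction of $v$ to almost every line parallel to $\xi$ is in ${\rm SBV}$ and has derivative $\nabla v\cdot\xi$. The number of its jumps in $A$, integrated over these lines, is $\int_{S_v\cap A}|\nu_v\cdot\xi|\,d\HH$. Conversely, a bounded function belongs to ${\rm SBV}$ if its slices in two independent directions are in ${\rm SBV}$ and have integrable total variation.

We use two classes of competitors:
\begin{align*}
X_{\hat u}=\{v\in{\rm SBV}(\Omega):\MS(v)<\infty,\ \{v\ne\hat u\}\Subset\Omega\},\qquad
X=\{v\in{\rm SBV}(\Omega)\cap L^\infty(\Omega):\MS(v)<\infty\}.
\end{align*}
For $g\in L^2(\Omega)$ we set $\m(g)=\inf_XF_g$. By truncation, the restriction to bounded functions does not change the infimum. By the triangle inequality, $\sqrt{\m}$ is $1$-Lipschitz on $L^2(\Omega)$.

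\subsection{Convex liftings of order $k$ and their gap}

Fix one of the two classes, and let $F$ be the corresponding energy, $\MS$ or $F_g$.

\begin{definition}[Lifted competitors]
A real functional $a$ on the class is \emph{$(k,\rho)$-local} if there are $k$ balls of radius $\rho$ such that $a(v)$ depends only on the restriction of $v$ to their union. A \emph{lifted competitor} is a finite sum $\lambda=\sum_j\lambda_j\delta_{v_j}$, with $v_j$ in the class, $\lambda_j\in\R$ and $\sum_j\lambda_j=1$. We write $\lambda(a)=\sum_j\lambda_ja(v_j)$ and say that $\lambda$ is
\begin{itemize}
\item[$a)$] \emph{$(k,\rho)$-positive} if $\lambda(a)\ge0$ for every nonnegative $(k,\rho)$-local $a$;
\item[$b)$] \emph{$(k,\rho)$-semidefinite} if $\lambda\big((a_1+\dots+a_l)^2\big)\ge0$ for all $l$ and all $(k,\rho)$-local $a_1,\dots,a_l$.
\end{itemize}
\end{definition}

No continuity is required of $a$. Condition $b)$ implies $a)$, as one sees by taking $a_1=\sqrt a$. Both conditions are convex in $\lambda$ and become weaker as $k$ or $\rho$ decreases. The value of the lifting of order $k$ is
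\begin{align*}
\m_k(g)=\inf\{\lambda(F_g):\ \lambda\text{ is $(k,\rho)$-semidefinite for some }\rho>0\}.
\end{align*}
Clearly $\m_k(g)\le \m_{k+1}(g)\le\m(g)$.

Consider any relaxation whose unknowns are the expectations of $(k,\rho)$-local functionals, and of their pairwise products, under a random competitor. Suppose that its constraints are linear identities valid for all competitors, together with inequalities as in $a)$ and $b)$. Then every $(k,\rho)$-semidefinite $\lambda$ gives a feasible point of energy $\lambda(F)$. In this sense our lifting is the strongest of order $k$. The dual notion is the following.

\begin{definition}[Calibrations]
A \emph{calibration of order $k$} for a minimizer is a representation of $F-\inf F$, for every $\rho>0$, as a sum of squares as in $b)$, or as a pointwise limit of such sums. A \emph{local calibration of range $\rho$} is a representation of $F-\inf F$ as a sum of nonnegative $(1,\rho)$-local functionals, or as a pointwise limit of such sums.
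\end{definition}

Applying $\lambda$ to the representation, we see that a lifted competitor with the corresponding positivity and with $\lambda(F)<\inf F$ excludes a calibration.

\begin{remark}\label{rem:split}
Suppose that a functional is the integral of a nonnegative expression which involves $v$ only in arbitrarily small neighborhoods of $k$ points. Splitting the domain of integration into finitely many small pieces writes it as a sum of nonnegative $(k,\rho)$-local functionals, for every $\rho$. We call it a \emph{nonnegative $k$-point functional}.
\end{remark}

The basic example comes from \cite{ABD}. For $\phi\in K$,
\begin{align*}
\MS(v)-\int\phi\cdot D\mathbf 1_{\{v>t\}}=\int_\Omega\big(|\nabla v|^2-\phi^x(x,v)\cdot\nabla v+\phi^t(x,v)\big)dx+\int_{S_v}\Big(1-\nu_v\cdot\int_{v^-}^{v^+}\phi^x\,dt\Big)d\HH
\end{align*}
is a nonnegative one-point functional. Hence a calibration in the sense of \cite{ABD} is a local calibration of every range. Moreover, if $\lambda$ is $(1,\rho)$-positive, then
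\begin{align}\label{eq:compare}
F_{\rm lift}(w)\le\lambda(\MS)\qquad\text{for}\quad w=\sum_j\lambda_j\mathbf 1_{\{v_j>t\}}.
\end{align}

\section{Non-zero gap for the crack-tip in every local lifting}

In this section $\Omega$ is the unit disk $B_1$, unless stated otherwise, and the class of competitors is $X_{\hat u}$. Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For small $|s|$ put $\Phi_s(x)=x+s\chi(x)e_1$ and $u_s=\hat u\circ\Phi_s^{-1}$. The jump set of $u_s$ has length $1+s$. Its Dirichlet energy is $\int|D\Phi_s^{-T}\nabla\hat u|^2\det D\Phi_s\,dx$, a smooth function of $s$. Therefore
\begin{align}\label{eq:translates}
\MS(u_s)+\MS(u_{-s})\le2\,\MS(\hat u)+Cs^2 .
\end{align}
For small $s>0$ write $u_{\pm s}=\bar u_s\pm f_s$. In $B_{1/4}$ we have
\begin{align*}
f_s(x)=\sqrt s\,f(x/s),\qquad f(y)=\tfrac12\big(\hat u(y-e_1)-\hat u(y+e_1)\big).
\end{align*}
Near $z=(3,0)$ the function $f$ is harmonic and odd in $y_2$, and $\partial_2f(z)=\frac12\big((4\pi)^{-1/2}-(8\pi)^{-1/2}\big)>0$. Fix a disk $\Delta=B_{r_0}(z)$, with $r_0<1$, on which $\partial_2f>0$. On $\Delta$ we then have $f=\varsigma|f|$, where $\varsigma={\rm sign}\,y_2$. Let $\Gamma$ be the closed segment with endpoints $z_\pm=z\pm\frac34r_0e_1$.

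\begin{lemma}\label{lem:h}
There are $\kappa\in(0,r_0/8)$ and a Lipschitz function $h$ on $\Delta$ such that
\begin{itemize}
\item[i)] $h=|f|$ near $\partial\Delta$;
\item[ii)] $h=0$ on $\{y_2=0\}\setminus\Gamma$ and on the disks $B_\kappa(z_\pm)$;
\item[iii)] $c_*:=\int_\Delta|\nabla f|^2-\int_\Delta|\nabla h|^2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_c^\infty(B_{r_0/2}(z))$ with $\zeta(z)>0$, and let $h_0=|f|+t\zeta$. Integration by parts in the two half-disks gives
\begin{align*}
\int_\Delta|\nabla h_0|^2=\int_\Delta|\nabla f|^2-4t\int_{\{y_2=0\}}\zeta\,\partial_2f\,d\HH+t^2\int_\Delta|\nabla\zeta|^2 .
\end{align*}
So $h_0$ satisfies iii) for small $t>0$. Multiply $h_0$ by a cut-off that vanishes on $B_\kappa(z_\pm)$, equals $1$ outside $B_{2\kappa}(z_\pm)$, and has gradient at most $1/\kappa$. Since $|h_0|\le C\kappa$ on $B_{2\kappa}(z_\pm)$, the energy changes by $O(\kappa^2)$. For small $\kappa$ the product is the required $h$.
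\end{proof}

Let $\rho_0=\kappa/7$. Let $\theta$ be a Lipschitz cut-off equal to $1$ within distance $2\rho_0$ of $\Gamma$ and to $0$ beyond distance $3\rho_0$. For $x=sy\in s\Delta$ define
\begin{align*}
f^1(x)=\sqrt s\,(\varsigma h)(y),\qquad f^2(x)=\sqrt s\,(\theta h)(y),\qquad f^3(x)=\sqrt s\,(\theta\varsigma h)(y).
\end{align*}
Outside $s\Delta$ set $f^1=f_s$ and $f^2=f^3=0$. The six functions $v_j^\pm=\bar u_s\pm f^j$ belong to $X_{\hat u}$, and our lifted competitor is
\begin{align*}
\lambda=\frac12\sum_\pm\big(\delta_{v_1^\pm}+\delta_{v_2^\pm}-\delta_{v_3^\pm}\big).
\end{align*}

\begin{theorem}\label{thm:tip}
Let $\Omega$ be the unit disk, or the annulus $\{r<|x|<1\}$ with $r$ small enough. There are $\rho>0$ and a $(1,\rho)$-positive lifted competitor in $X_{\hat u}$ whose energy is strictly smaller than $\MS(\hat u)$. In particular, the crack-tip admits no local calibration of range $\rho$.
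\end{theorem}

\begin{proof}
We first show that $\lambda$ is $(1,s\rho_0)$-positive. Let $B$ be a ball of radius $\rho_0$ in the variable $y$. If $B$ meets $\Gamma$, then $\theta=1$ on $B$, so $f^3=f^1$ on $sB$.

If $B$ does not meet $\Gamma$, we claim that $f^3=f^2$ on $sB$ or $f^3=-f^2$ on $sB$. This is clear if $B$ misses the axis $\{y_2=0\}$, or if $\theta=0$ on $B$. Otherwise $B$ contains a point of the axis that lies outside $\Gamma$ and within $5\rho_0$ of it. Then $B$ is contained in $B_\kappa(z_+)$ or in $B_\kappa(z_-)$, where $h=0$, and the claim follows.

In every case the restrictions of $v_3^\pm$ to $sB$ coincide, as an unordered pair, with those of $v_1^\pm$ or with those of $v_2^\pm$. So the negative terms in $\lambda(a)$ cancel whenever $a$ depends only on $v$ in $sB$, and positivity follows.

We now compute the energy. Let $J=s(\Gamma\cap\{h\neq0\})$. Up to $\HH$-null sets, the jump sets of $v_1^\pm$, $v_2^\pm$, $v_3^\pm$ are
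\begin{align*}
S_{u_{\pm s}}\cup J,\qquad S_{\bar u_s},\qquad S_{\bar u_s}\cup J,
\end{align*}
and both unions are disjoint. Thus the contributions of $J$ and $S_{\bar u_s}$ to $\lambda(\MS)$ cancel. Since $|\nabla f^2|=|\nabla f^3|$ almost everywhere, the parallelogram identity and \eqref{eq:translates} give
\begin{align*}
\lambda(\MS)=\tfrac12\big(\MS(u_s)+\MS(u_{-s})\big)-c_*s\le\MS(\hat u)+Cs^2-c_*s .
\end{align*}
This is less than $\MS(\hat u)$ for small $s$.

For the annulus, fix such an $s$ and replace each $v_j^\pm$ by $\hat u$ in $B_{2r}$. This preserves positivity. The energies of the six functions and of $\hat u$ in the annulus converge to the previous ones as $r\to0$, so the strict inequality persists.
\end{proof}

\begin{remark}
By \eqref{eq:compare} and scaling we recover the gap of \cite{CP}, with the competitor $w=\frac12\sum_\pm\mathbf 1_{\{v_1^\pm>t\}}$. Scaling also shows that, for every prescribed $\rho$, the crack-tip has no local calibration of range $\rho$ in large disks. We do not know whether it has a calibration of some order $k\geq 2$.
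\end{remark}

\section{Non-zero gap at every finite order}

From now on $\Omega=(0,1)^2$ and the class of competitors is $X$. The letter $C$ denotes absolute constants, possibly appearing as exponents, and $O(t)$ denotes a quantity bounded by $t$ in absolute value.

\subsection{Potts problems as Mumford--Shah problems}

Let $R\ge2$. Consider a simple planar graph with at most $R$ nodes $i$ and at most $R$ links $l=ij$, with weights $c_l\in[1,R]$ and $a_i\in[1/R,R]$. For data $\gamma_i\in[-R,R]$ and real values $\tau_i$ define
\begin{align*}
\cut(\tau)=\sum_{l=ij}c_l\mathbf 1_{\tau_i\ne\tau_j},\qquad P_\gamma(\tau)=\cut(\tau)+\sum_ia_i(\tau_i-\gamma_i)^2 .
\end{align*}
We construct an image on a reference square $Q=(0,1)^2$ that reproduces $P_\gamma$.

Every planar graph has a visibility representation on an integer grid of linear side \cite{TT}. That is, for some mesh $d\in[R^{-C},1/4]$, we can draw the nodes as disjoint vertical segments $\{x_i\}\times[\alpha_i,\alpha_i']$ and the links as horizontal segments with disjoint interiors. All endpoints are grid points in $[1/4,3/4]^2$. The segment of the link $l=ij$, at height $y_l$, joins the segments of $i$ and $j$ and meets no other vertical segment.

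Let $\kappa=4R/d^2$, and let $0<\omega\le R^{-C}$ with $C$ large enough. Define the \emph{bars} and, for $l=ij$ with $x_i<x_j$, the \emph{passages}
\begin{align*}
B_i=(x_i-b_i,x_i+b_i)\times\big(\alpha_i-\tfrac d4,\alpha_i'+\tfrac d4\big),\qquad
T_l=(x_i,x_j)\times\big(y_l-\tfrac12c_l\omega,\,y_l+\tfrac12c_l\omega\big).
\end{align*}
Here $b_i$ is determined by $\kappa|B_i|=a_i$, so that $R^{-C}\le b_i\le d/4$. The bars are pairwise disjoint, so are the passages, and $T_l$ meets only the bars $B_i$ and $B_j$. Let $D$ be the union of all bars and passages. Let $D_i$ be the union of $B_i$ and the adjacent halves of the passages that enter it. No point lies in the closures of three of the sets $D_i$. Put
\begin{align*}
\delta=\omega^2,\qquad M=8/\omega,\qquad \mu=\sqrt{\kappa\omega},\qquad Q^\delta=(-\delta,1+\delta)^2,
\end{align*}
and note that $\mu R\le1$ and $\mu^2|B_i|=\omega a_i$. Define
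\begin{align*}
g_\gamma=\begin{cases}2M+\mu\gamma_i&\text{on }B_i,\\ 2M&\text{on the rest of }D,\\ M&\text{on }Q\setminus D,\end{cases}
\qquad\qquad
v_\tau=\begin{cases}2M+\mu\tau_i&\text{on }D_i,\\ M&\text{on }Q\setminus D.\end{cases}
\end{align*}
Extend $g_\gamma$ to $Q^\delta\setminus Q$ by any measurable function bounded by $1$. For $\Lambda\ge\omega^{-5}$ set
\begin{align*}
E(v;A)=\Lambda\int_A|\nabla v|^2+\HH(S_v\cap A)+\int_A(v-g_\gamma)^2 .
\end{align*}

\begin{lemma}\label{lem:potts}
The following hold.
\begin{itemize}
\item[i)] If all $|\tau_i|\le R$, then $E(v_\tau;Q)=\HH(\partial D)+\omega P_\gamma(\tau)+O(R^C\omega^2)$.
\item[ii)] For every $v\in{\rm SBV}(Q^\delta)$, \ $E(v;Q^\delta)\ge4+\HH(\partial D)+\omega\min P_\gamma-R^C\omega^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $v_\tau$ is piecewise constant. It jumps on $\partial D$ and across the passages with $\tau_i\ne\tau_j$. The fidelity term equals $\omega a_i(\tau_i-\gamma_i)^2$ on $B_i$, and is $O(R^C\omega^2)$ on the rest of $Q$. This proves i). We prove ii) in three steps.

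\emph{Step 1: the walls.} The polygons $\partial D$ and $\partial Q$ have at most $CR$ sides, and disjoint sides are at distance at least $\omega$. Shorten each side by $\delta$ at both ends, and thicken it by $\delta$ in both normal directions. The resulting open rectangles are pairwise disjoint.

Consider a normal segment, of length $2\delta$, in one of them. The values of $g_\gamma$ on its two halves differ by at least $M/2$. Suppose that the slice of $v$ has no jump and that $\int(v-g_\gamma)^2<1$ along it. Then each half contains points where $|v-g_\gamma|<1/\omega$. So $v$ oscillates by at least $M/2-2/\omega\ge2$, and $\int|v'|^2\ge2/\delta\geq1$. In all cases the slice has energy at least $1$. Hence the rectangles carry energy at least $4+\HH(\partial D)-CR\delta$.

Let $B_i'$ be $B_i$ shrunk by $\delta$ on each side, and let $T_l'$ be $T_l$ shrunk by $\delta$ at the top and at the bottom. Their union $D'$ is disjoint from the rectangles. It remains to show that
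\begin{align}\label{eq:inside}
E(v;D')\ge\omega\min P_\gamma-R^C\omega^2 .
\end{align}
Since $P_\gamma(0)\le R^4$, we may assume $E(v;D')\le R^4\omega$. Then $f=(v-2M)/\mu$ satisfies
\begin{align*}
\HH(S_f\cap D')\le R^4\omega,\qquad \int_{D'}|\nabla f|^2\le R^4/\Lambda\le\omega^4 .
\end{align*}

\emph{Step 2: the value in a bar.} Call a horizontal or vertical slice of $B_i'$ \emph{good} if $f$ has no jump on it and $\int|f'|^2\le\omega^3$. On a good slice, $f$ oscillates by at most $\omega^{3/2}$. In each direction the other slices have measure at most $2R^4\omega$, which is much smaller than the sides of $B_i'$.

Let $G_i$ be the union of the good vertical slices. These all cross any good horizontal slice. By Fubini's theorem, the essential oscillation of $f$ on $G_i$ is therefore at most $3\omega^{3/2}\le\omega$. So there is $t_i\in\R$ with $|f-t_i|\le\omega$ almost everywhere on $G_i$. Since $|B_i\setminus G_i|\le R^C\omega$,
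\begin{align}\label{eq:bar}
\int_{G_i}(v-g_\gamma)^2\ge\omega\,(a_i-R^C\omega)\,(|t_i-\gamma_i|-\omega)_+^2 .
\end{align}
In particular $|t_i|\le R^C$.

\emph{Step 3: the passages.} Let $l=ij$ be a link with $|t_i-t_j|>3\omega$. The passage $T_l'$ reaches the center lines of both bars. So each of its horizontal slices meets $G_i$ and $G_j$ in sets of positive length, and on almost every slice $f$ oscillates by at least $\omega$. Such a slice either has a jump, or satisfies $\Lambda\int|v'|^2\ge\Lambda\mu^2\omega^2\ge1$. The first two terms of $E(v;T_l')$ therefore add up to at least $c_l\omega-2\delta$. Together with \eqref{eq:bar}, this gives
\begin{align*}
E(v;D')\ge\omega\sum_{l=ij:\ |t_i-t_j|>3\omega}c_l+\omega\sum_ia_i(t_i-\gamma_i)^2-R^C\omega^2 .
\end{align*}
Consider the subgraph formed by the links with $|t_i-t_j|\le3\omega$. On each of its connected components, let $\tau$ be the value of $t$ at one chosen node. Then $|\tau_i-t_i|\le3R\omega$, and $\tau_i\ne\tau_j$ on a link only if $|t_i-t_j|>3\omega$. So the right-hand side above is at least $\omega P_\gamma(\tau)-R^C\omega^2$, which proves \eqref{eq:inside}.
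\end{proof}

Let $Q_H$ be the open square of side $H$ concentric with $\Omega$. We \emph{transplant} a function from $Q$ to $Q_H$ by rescaling the domain and multiplying the values by $H^{-1/2}$. This maps $Q^\delta$ onto $Q_{(1+2\delta)H}$. If $v$ and $g$ are the transplants of $\tilde v$ and $g_\gamma$, then on corresponding sets
\begin{align}\label{eq:scaling}
F_g(v;\cdot)=H\,E(\tilde v;\cdot)\qquad\text{with }\Lambda=H^{-2}.
\end{align}
So Lemma \ref{lem:potts} applies whenever $H\le\omega^3$.

\subsection{Tiling problems as Potts problems}

A \emph{tiling problem} consists of a simple planar graph with $N\ge2$ vertices, called cells, of degree at most $5$, and of a set of \emph{tiles} $\mathcal T_p\subset\{0,1\}^{E_p}$ for each cell $p$. Here $E_p$ is the set of edges at $p$, and we assume that each edge in $E_p$ receives both colors $0$ and $1$ from tiles in $\mathcal T_p$. A \emph{tiling} $\sigma$ is a choice of tiles $\sigma_p\in\mathcal T_p$. We denote by $\mis(\sigma)$ the number of edges $e=pp'$ with $\sigma_p(e)\ne\sigma_{p'}(e)$.

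Give the tiles of all cells pairwise distinct labels $\ell(t)\in\{1,\dots,32N\}$. We build a planar weighted graph whose \emph{free} nodes each carry a list of labels.
\begin{itemize}
\item Each cell $p$ is a free node, with list $\ell(\mathcal T_p)$.
\item For each edge $e=pp'$, with a fixed orientation, and each $c\in\{0,1\}$, there is a free node $(e,c)$ linked to $p$ and $p'$ with weight $1$. Its list consists of the labels of the tiles $t\in\mathcal T_p$ with $t(e)=c$ and of the tiles $t\in\mathcal T_{p'}$ with $t(e)\ne c$.
\item For each free node and each label in its list, there is a \emph{terminal} node with that label, linked only to that free node, with weight $11$.
\end{itemize}

Suppose that $\tau$ gives every terminal its label. If the value at a free node is not in its list, moving it into the list lowers $\cut(\tau)$ by at least $11-10=1$. If all values are in their lists, the values at the cells define a tiling $\sigma$. The least possible cost of the two unit links at $(e,c)$ is then $2$ if $\sigma_p(e)\ne c$ and $\sigma_{p'}(e)=c$, and $1$ otherwise. Summing over $e$ and $c$,
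\begin{align}\label{eq:cut}
\cut(\tau)\ge c_0+\mis(\sigma),
\end{align}
where $c_0$ depends only on the tiling problem. Equality holds for an assignment $\tau(\sigma)$ in which the value at each node depends on at most two tiles of $\sigma$.

Let $r\ge N^C$, $R=r^4$ and $\beta\in[-1,1]^N$. At a terminal, let $a_i=r^4$ and let $\gamma_i$ be its label. At a free node, let $a_i=r^{-4}$. Finally set $\gamma_p=-r\beta_p$ at the cells and $\gamma_{(e,c)}=0$. Write
\begin{align*}
L_\beta(\sigma)=r^{-2}|\beta|^2+2r^{-3}\sum_p\beta_p\,\ell(\sigma_p).
\end{align*}

\begin{lemma}\label{lem:tiles}
For every tiling $\sigma$,
\begin{align}\label{eq:tileup}
P_\gamma(\tau(\sigma))=c_0+\mis(\sigma)+L_\beta(\sigma)+O(N^Cr^{-4}).
\end{align}
Moreover, with the convention $\min\emptyset=+\infty$,
\begin{align}\label{eq:tilelow}
\min P_\gamma\ge c_0+\min\Big\{1,\ \min_{\mis(\sigma)=0}L_\beta(\sigma)-N^Cr^{-4}\Big\}.
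\end{align}
\end{lemma}

\begin{proof}
Expanding the squares gives \eqref{eq:tileup}. Let $\tau$ minimize $P_\gamma$. By \eqref{eq:tileup} we have $P_\gamma(\tau)\le N^C$, so the value at each terminal is within $\eta=N^Cr^{-2}<1/2$ of its label. Round every value that is within $\eta$ of an integer to that integer, and call the result $\tau'$. Equal values stay equal, so $\cut(\tau')\le\cut(\tau)$.

If $\cut(\tau')\ge c_0+1$, we are done. Otherwise, by \eqref{eq:cut} and the discussion before it, $\tau'$ respects all lists and defines a tiling $\sigma$ with $\mis(\sigma)=0$. In this case $\cut(\tau)\ge c_0$ and
\begin{align*}
r^{-4}(\tau_p+r\beta_p)^2\ge r^{-2}\beta_p^2+2r^{-3}\beta_p\ell(\sigma_p)-2r^{-3}\eta
\end{align*}
at each cell. Summing over $p$ proves \eqref{eq:tilelow}.
\end{proof}

\subsection{The lifted competitor}

Fix $k\geq1$ and let $n=64k+1$. We consider the tiling problem on the $n\times n$ grid graph, with edge set $\mathcal E$, whose tiles are
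\begin{align*}
\mathcal T_p=\Big\{t\in\{0,1\}^{E_p}:\ \sum_{e\in E_p}t(e)\equiv\epsilon_p \bmod 2\Big\}.
\end{align*}
Here $\epsilon_p=1$ at one cell and $\epsilon_p=0$ at all the others. Summing the parity conditions over $p$ shows that every tiling has a mismatch.

For a coloring $x\in\{0,1\}^{\mathcal E}$, let $\sigma(x)_p$ be the restriction of $x$ to $E_p$ if this is a tile, and a fixed element of $\mathcal T_p$ otherwise. For $A\subset\mathcal E$ let $\chi_A(x)=(-1)^{\sum_{e\in A}x_e}$. The next lemma is the construction of \cite{Gri,Sch} on the grid; we include its short proof.

\begin{lemma}\label{lem:parity}
There is a signed measure $\vartheta$ on $\{0,1\}^{\mathcal E}$, of total mass $1$, such that
\begin{itemize}
\item[i)] $\vartheta(q^2)\ge0$ whenever $q$ is a sum of functions, each depending on at most $16k$ coordinates;
\item[ii)] $\vartheta\big(\mis(\sigma(\cdot))\big)\le0$.
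\end{itemize}
\end{lemma}

\begin{proof}
Call $A\subset\mathcal E$ a \emph{boundary} if it is the set of edges joining some set of cells to its complement. Boundaries are closed under the symmetric difference $\triangle$. If $A$ is a boundary and $|A|<n$, some row and some column of the grid contain no edge of $A$. Every such row meets that column, so all such rows lie on the same side of $A$. Let $W(A)$ be the other side, and put $s(A)=(-1)^{\sum_{p\in W(A)}\epsilon_p}$. Put $s(A)=0$ for all remaining sets $A$.

If $A,A'$ are boundaries with $|A|+|A'|<n$, some row contains no edge of $A\cup A'$. It follows that $W(A\triangle A')=W(A)\triangle W(A')$, and so
\begin{align*}
s(A\triangle A')=s(A)\,s(A').
\end{align*}
Define $\vartheta$ by $\vartheta(\chi_A)=s(A)$ for all $A$. Its mass is $s(\emptyset)=1$.

A function $q$ as in i) has the form $\sum_{|A|\le16k}q_A\chi_A$. Declare $A$ and $A'$ equivalent if $A\triangle A'$ is a boundary, and choose a representative $A_0$, with $|A_0|\le16k$, in each class $\mathcal C$ that occurs. Since $64k<n$,
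\begin{align*}
\vartheta(q^2)=\sum_{A,A'}q_Aq_{A'}\,s(A\triangle A')=\sum_{\mathcal C}\Big(\sum_{A\in\mathcal C}q_A\,s(A\triangle A_0)\Big)^2\ge0 .
\end{align*}

For ii), let $I_p=\frac12\big(1-(-1)^{\epsilon_p}\chi_{E_p}\big)$ be the indicator that the parity condition fails at $p$. Since $W(E_p)=\{p\}$, we have $\vartheta(I_p)=0$. For $e=pp'$, the function $I_p+I_{p'}-\mathbf 1_{\sigma(x)_p(e)\ne\sigma(x)_{p'}(e)}$ is nonnegative and depends on at most $7$ coordinates. Apply i) to its square root and sum over $e$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $2\le q<4$. For every $k$, the set $\mathcal U_k=\{g\in L^q(\Omega):\m_k(g)<\m(g)\}$ is open and dense in $L^q(\Omega)$. Consequently, for $g$ in a dense $G_\delta$ subset of $L^q(\Omega)$, the lifting of order $k$ has a non-zero gap for every $k$, and there is no calibration of any finite order.
\end{theorem}

\begin{proof}
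The functions $g\mapsto\m(g)$ and, for fixed $\lambda$, $g\mapsto\lambda(F_g)$ are continuous on $L^2(\Omega)$. Hence $\mathcal U_k$ is open. By Baire's theorem it suffices to approximate an arbitrary bounded $g_0$ by elements of $\mathcal U_k$.

Take the Potts problem associated with the tiling problem above, with $\beta=0$. Let $\|\vartheta\|$ be the total variation of $\vartheta$. Choose first $r$ so large, and then $\omega$ so small, that the error terms in Lemmas \ref{lem:potts} and \ref{lem:tiles} satisfy
\begin{align}\label{eq:choice}
\|\vartheta\|\,N^Cr^{-4}\le\tfrac18,\qquad \|\vartheta\|\,R^C\omega\le\tfrac18,\qquad \omega\le\tfrac1{500}.
\end{align}

Next we choose $H$. The function $e(s)=\inf_{v\in X}F_{g_0}(v;\Omega\setminus\overline{Q_s})$ is nonincreasing and at most $\m(g_0)$. Setting a competitor equal to $0$ in $Q_s$ shows that $\m(g_0)\le e(s)+5s$ for small $s$. The numbers $(1+2\delta)^js/2$, for $0\le j\le1/(4\delta)$, lie in $[s/2,s]$. By the pigeonhole principle one of them, which we call $H$, satisfies
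\begin{align}\label{eq:pigeon}
e(H)-e\big((1+2\delta)H\big)\le50\,\delta H .
\end{align}
We may take $H$ arbitrarily small. In particular we assume $H\le\omega^3$ and $H^{1/2}\|g_0\|_\infty\le1$.

Let $g$ be the transplant of $g_\gamma$ in $Q_H$, and let $g=g_0$ elsewhere. Since $q<4$,
\begin{align*}
\|g-g_0\|_{L^q}^q\le\big(3MH^{-1/2}+\|g_0\|_\infty\big)^qH^2\longrightarrow0\qquad\text{as }H\to0 .
\end{align*}
It remains to prove that $g\in\mathcal U_k$. Every tiling has a mismatch, so \eqref{eq:tilelow} gives $\min P_\gamma\ge c_0+1$. Put $W=4+\HH(\partial D)+\omega c_0$. By Lemma \ref{lem:potts} ii), \eqref{eq:scaling} and \eqref{eq:choice},
\begin{align}\label{eq:true}
\m(g)\ge e\big((1+2\delta)H\big)+H\big(W+\tfrac78\omega\big).
\end{align}

Choose $v_0\in X$ with $F_{g_0}(v_0;\Omega\setminus\overline{Q_H})\le e(H)+\delta H$. For $x\in\{0,1\}^{\mathcal E}$, let $v^x$ be equal to $v_0$ outside $Q_H$ and to the transplant of $v_{\tau(\sigma(x))}$ in $Q_H$. Define
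\begin{align*}
\lambda=\sum_x\vartheta(\{x\})\,\delta_{v^x}.
\end{align*}
If $\rho$ is small, a ball of radius $\rho$ meets at most two of the rescaled sets $D_i$. The value of $v^x$ on each of them depends on at most two tiles, hence on at most eight coordinates of $x$. So $a(v^x)$ depends on at most $16k$ coordinates whenever $a$ is $(k,\rho)$-local. By Lemma \ref{lem:parity} i), $\lambda$ is $(k,\rho)$-semidefinite.

The energy of $v^x$ in $\Omega\setminus Q_H$ does not depend on $x$, and it is at most $e(H)+\delta H+4H$. In $Q_H$ we use Lemma \ref{lem:potts} i), then \eqref{eq:tileup}, Lemma \ref{lem:parity} ii) and \eqref{eq:choice}. We obtain
\begin{align*}
\lambda(F_g)\le e(H)+\delta H+H\big(W+\tfrac14\omega\big).
\end{align*}
Comparing with \eqref{eq:true} and using \eqref{eq:pigeon},
\begin{align*}
\m(g)-\lambda(F_g)\ge H\big(\tfrac58\omega-51\,\omega^2\big)\ge\tfrac12H\omega>0 .
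\end{align*}
Thus $g\in\mathcal U_k$.
\end{proof}

\begin{remark}
Since $\mathcal U_k$ is open and dense, for each fixed $k$ there is a gap for a dense set of smooth images. After dividing by $\|g\|_\infty$, these are images with $|g|\le1$ for a functional with a small weight on the jump term. We do not know whether a single bounded image has a gap at every order.
\end{remark}

\section{The size of an almost sharp lifting}

We now drop every assumption of locality and keep only the way in which the image enters. A \emph{semidefinite lifting of size $S$} consists of the intersection $\mathcal P$ of the cone of positive semidefinite $S\times S$ matrices with an affine subspace, and of affine maps $L:\mathcal P\to\R$ and $U:\mathcal P\to L^2(\Omega)$. Its value is
\begin{align*}
\m_{\mathcal P}(g)=\inf_{Y\in\mathcal P}\Big(L(Y)-2\int_\Omega g\,U(Y)\,dx\Big)+\int_\Omega g^2\,dx .
\end{align*}
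One should think of $U(Y)$ as the mean of the lifted competitor, and of $L(Y)$ as the relaxation of $\MS(v)+\|v\|_{L^2}^2$. Linear and second-order cone programs are special cases. In particular, this covers the usual discretizations of $F_{\rm lift}$ with a fidelity term.

The \emph{psd rank} of a nonnegative matrix $(Z_{ab})$ is the least $s$ such that $Z_{ab}={\rm tr}(A_aB_b)$ for some positive semidefinite $s\times s$ matrices $A_a,B_b$. We use the following standard consequence of semidefinite duality \cite{GPT}. Suppose that a set is an affine image of a feasible set $\mathcal P$ of size $s$. Then any matrix obtained by evaluating, at points of the set, affine functions that are nonnegative on it has psd rank at most $s+1$.

For $f:\{0,1\}^m\to[0,1]$, let $Z_n^f$ be the matrix with entries $f(x|_I)$, where $I\subset\{1,\dots,n\}$, $|I|=m$ and $x\in\{0,1\}^n$. Let $\mathbb E$ denote the mean over $\{0,1\}^m$. A \emph{pseudo-density of degree $d$} is a function $\Psi$ with $\mathbb E\Psi=1$ and $\mathbb E[\Psi q^2]\ge0$ for all polynomials $q$ of degree at most $d/2$.

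\begin{theorem}[Lee, Raghavendra, Steurer {\cite[Theorems 3.8 and 5.3]{LRS}}]\label{thm:LRS}
There is $c>0$ with the following property. If $\Psi$ is a pseudo-density of degree $d$, $\mathbb E[\Psi f]<-\eta$ with $0<\eta\le1$, and $n\ge2m$, then the psd rank of $Z_n^f$ is at least
\begin{align*}
\Big(\frac{c\,\eta\,n}{d\,m^2\,\|\Psi\|_\infty\log n}\Big)^{d/4}\Big(\frac{\eta}{\|\Psi\|_\infty}\Big)^{3/2}\sqrt{\mathbb Ef}.
\end{align*}
Moreover, let $m\ge3$ be odd and $f_0(x)=m^{-2}\big((\sum_ix_i-\frac m2)^2-\frac14\big)$. There is a pseudo-density $\Psi$ of degree $m$ with $\mathbb E[\Psi f_0]=-1/(4m^2)$ and $\|\Psi\|_\infty\le m^{3/2}$.
\end{theorem}

Apply this with $f_*=f_0+1/(8m^2)$, $\eta=1/(9m^2)$ and $n=m^7$. For all large odd $m$ we get
\begin{align}\label{eq:rank}
\text{psd rank of }Z_n^{f_*}\ \ge\ 2^m .
\end{align}

\begin{theorem}\label{thm:size}
There is $c>0$ such that the following holds for all small $\varepsilon>0$. If a semidefinite lifting of size $S$ satisfies $|\m_{\mathcal P}(g)-\m(g)|\le\varepsilon$ for every $g$ with $\|g\|_\infty\le1/\varepsilon$, then $S\ge\exp(\varepsilon^{-c})$.
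\end{theorem}

\begin{proof}
Let $m$ be the largest odd integer with $\varepsilon\le m^{-C_1}$, where $C_1$ is a large absolute constant. Put $n=m^7$ and $\theta=1/(24m^2)$.

Consider the $n\times n$ grid graph with a pendant cell attached to each grid cell. A tile at the grid cell $(i,j)$ is given by a pair $(a,b)\in\{0,1\}^2$, with $a=b$ if $i=j$. It gives the color $a$ to the horizontal edges, $b$ to the vertical edges and $ab$ to the pendant edge. A pendant cell has two tiles, of colors $0$ and $1$, to which we give the consecutive labels $\ell_{ij}$ and $\ell_{ij}+1$. The tilings without mismatch correspond to the vectors $x\in\{0,1\}^n$, and the pendant tile at $(i,j)$ then has label $\ell_{ij}+x_ix_j$.

Let $\beta\in[-1,1]^{n\times n}$ be supported on the pendant cells. Let $g^\beta$ be the transplant of the corresponding $g_\gamma$ to $Q_H$, with $H=\omega^3$, extended by zero. Lemmas \ref{lem:potts} and \ref{lem:tiles}, with $N=2n^2$, give
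\begin{align*}
\frac{\m(g^\beta)}{H}=4+\HH(\partial D)+\omega\Big(c_0+r^{-2}|\beta|^2+2r^{-3}\Big(\langle\beta,\ell\rangle+\min_x\langle\beta,xx^T\rangle\Big)\Big)+O(\omega N^Cr^{-4}+R^C\omega^2).
\end{align*}
Choose $r$, and then $1/\omega$, to be large fixed powers of $m$, so that the error term is at most $\theta\omega r^{-3}$. If $C_1$ is large enough, then also $\|g^\beta\|_\infty\le1/\varepsilon$ and $\varepsilon\le\theta H\omega r^{-3}$.

The image $g^\beta$ is affine in $\beta$, and the quadratic part of $\int(g^\beta)^2$ is exactly $H\omega r^{-2}|\beta|^2$. Subtract from the objective defining $\m_{\mathcal P}(g^\beta)$ all the main terms of $\m(g^\beta)$ above, except the one containing $\min_x$. Then divide by $2H\omega r^{-3}$. We obtain affine maps $L':\mathcal P\to\R$ and $A:\mathcal P\to\R^{n\times n}$ such that
\begin{align}\label{eq:support}
\Big|\inf_{Y\in\mathcal P}\big(L'(Y)+\langle\beta,A(Y)\rangle\big)-\min_x\langle\beta,xx^T\rangle\Big|\le\theta\qquad\text{for all }\beta\in[-1,1]^{n\times n}.
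\end{align}
Let $\|\cdot\|_1$ be the entrywise $\ell^1$ norm, and define
\begin{align*}
\mathcal Z=\big\{y\in\R^{n\times n}:\ L'(Y)+\|A(Y)-y\|_1\le2\theta\ \text{ for some }Y\in\mathcal P\big\}.
\end{align*}
After adding $2n^2+1$ nonnegative slack variables, $\mathcal Z$ is an affine image of a feasible set of size $S+2n^2+1$.

For $y=xx^T$, the minimax theorem and \eqref{eq:support} give
\begin{align*}
\inf_Y\big(L'(Y)+\|A(Y)-y\|_1\big)=\sup_\beta\inf_Y\big(L'(Y)+\langle\beta,A(Y)-y\rangle\big)\le\theta .
\end{align*}
Hence $xx^T\in\mathcal Z$ for every $x\in\{0,1\}^n$. Conversely, if $y\in\mathcal Z$ and $Y$ is as in the definition, then
\begin{align*}
\langle\beta,y\rangle\ge L'(Y)+\langle\beta,A(Y)\rangle-2\theta\ge\min_x\langle\beta,xx^T\rangle-3\theta .
\end{align*}

For $|I|=m$ we can write $f_0(x|_I)=\langle\beta^I,xx^T\rangle+\frac{m^2-1}{4m^2}$ with $\beta^I\in[-1,1]^{n\times n}$. Since $m$ is odd, $f_0\ge0$. Therefore the affine function
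\begin{align*}
y\mapsto\langle\beta^I,y\rangle+\frac{m^2-1}{4m^2}+3\theta
\end{align*}
is nonnegative on $\mathcal Z$, and it equals $f_*(x|_I)$ at $y=xx^T$. So $Z_n^{f_*}$ has psd rank at most $S+2n^2+2$. By \eqref{eq:rank}, $S\ge2^m-2m^{14}-2$, which proves the theorem.
\end{proof}

\begin{remark}
Suppose that a lifting has discretizations of mesh $h$ which are semidefinite liftings of size polynomial in $1/h$, as one expects when the lifted space has finite dimension. By Theorem \ref{thm:size}, their values cannot converge to $\m(g)$ with an error bounded by $Ch^\alpha(1+\|g\|_\infty)^C$ for any $\alpha>0$. The theorem also holds on the cube in every dimension greater than two. Indeed, slicing shows that $\m(g)$ is unchanged when a planar image is extended constantly in the other variables.
\end{remark}

\section{Sharpness in the limit of infinite order}

We finally show that the gap closes as the order grows. For $h>0$ define
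\begin{align*}
G_h(v)=\frac1{2\pi}\int_{S^1}\int_{\Omega\cap(\Omega-h\xi)}\frac1h\arctan\Big(\frac{2|v(x+h\xi)-v(x)|^2}{h}\Big)dx\,d\xi .
\end{align*}
We use Gobbino's one-dimensional theorem \cite{Gob}: if $u$ is bounded and measurable on an interval $I$, then
\begin{align}\label{eq:gobbino}
\liminf_{h\to0}\int_{I\cap(I-h)}\frac1h\arctan\Big(\frac{2|u(t+h)-u(t)|^2}{h}\Big)dt\ \ge\ e_I(u):=2\int_I|u'|^2+\frac\pi2\,\#S_u ,
\end{align}
where $e_I(u)=+\infty$ if $u\notin{\rm SBV}(I)$. The averages of $(\nabla v\cdot\xi)^2$ and $|\nu_v\cdot\xi|$ over $S^1$ are $\frac12|\nabla v|^2$ and $\frac2\pi$. So $\MS(v)$ is the average over $\xi$ of the integral of $e$ over all lines parallel to $\xi$.

\begin{lemma}\label{lem:three}
The functional $\MS-G_h$ is a sum of nonnegative three-point functionals.
\end{lemma}

\begin{proof}
Let $u$ be the slice of $v$ on a segment $[x,x+h\xi]$, identified with $[0,h]$. Put $\Delta=|u(h)-u(0)|$, and assume $\Delta>0$, the other case being trivial. Set $\varrho=2\Delta^2/h$ and $q=\min\{2\varrho,\pi/2\}$. Let $\phi(t)=q/(u(h)-u(0))$ for $t$ between $u(0)$ and $u(h)$, and $\phi(t)=0$ otherwise. By the chain rule,
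\begin{align*}
e_{(0,h)}(u)-\Big(q-\frac{q^2}{4\varrho}\Big)=\int_0^h\Big(2|u'|^2-\phi(u)u'+\frac{q^2}{8\Delta^2}\Big)dt+\sum_{t\in S_u}\Big(\frac\pi2-\int_{u(t-)}^{u(t+)}\phi\Big).
\end{align*}
Each term on the right is nonnegative, and involves $v$ only at $x$, at $x+h\xi$ and near $x+t\xi$.

Moreover $q-q^2/(4\varrho)\ge\arctan\varrho$. For $\varrho\le\pi/4$ the left-hand side equals $\varrho$. For $\varrho>\pi/4$ the inequality follows from $\arctan t\ge\pi^2t/16$ on $[0,4/\pi]$, with $t=1/\varrho$.

Now divide by $h$, integrate in $x$ and average in $\xi$. The integral of $e_{(0,h)}/h$ counts each part of each slice with a weight at most $1$. So it differs from $\MS(v)$ by a nonnegative one-point functional.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $|g|\le M$ and $\mu_h=\inf_{|v|\le M}\big(G_h(v)+\|v-g\|_{L^2}^2\big)$. Then $\liminf_{h\to0}\mu_h\ge\m(g)$.
\end{lemma}

\begin{proof}
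We follow \cite{Gob}. Let $h_j\to0$, and let $v_j$ be almost optimal for $\mu_{h_j}$. Then $G_{h_j}(v_j)$ is bounded. By the Cauchy--Schwarz inequality, the subadditivity of $\arctan$ and the convexity of $\Omega$, we have $G_{lh}\le G_h$ for all integers $l\ge1$.

Extend $v_j$ by zero. For $s=lh_j\le1$, distinguishing the increments with $2|v_j(x+s\xi)-v_j(x)|^2\le s$ from the others, we get
\begin{align*}
\int_{S^1}\|v_j(\cdot+s\xi)-v_j\|_{L^2(\R^2)}^2\,d\xi\le C_M\,s\,\big(1+G_s(v_j)\big)\le C'_M\,s .
\end{align*}
By Plancherel's theorem, $\int_{|\zeta|\ge1/s}|\widehat{v_j}(\zeta)|^2d\zeta\le C''_Ms$. Hence a subsequence converges in $L^2$ to some $v$ with $|v|\le M$.

Given $s>0$, choose integers $l_j$ with $l_jh_j\to s$. Then
\begin{align*}
G_s(v)=\lim_jG_{l_jh_j}(v_j)\le\liminf_jG_{h_j}(v_j).
\end{align*}
Let $s\to0$. By Fatou's lemma, \eqref{eq:gobbino} and slicing, $v\in X$ and $\MS(v)\le\liminf_jG_{h_j}(v_j)$. The lemma follows.
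\end{proof}

\begin{theorem}\label{thm:limit}
For every $g\in L^2(\Omega)$ and $\varepsilon>0$ there is $k$ such that $\lambda(F_g)\ge\m(g)-\varepsilon$ whenever $\lambda$ is $(k,\rho)$-positive for some $\rho>0$. In particular $\m_k(g)\to\m(g)$ as $k\to\infty$.
\end{theorem}

\begin{proof}
For $\theta>0$ and $g'\in L^2(\Omega)$, Young's inequality and Remark \ref{rem:split} give
\begin{align*}
\lambda(F_{g'})\le(1+\theta)\lambda(F_g)+(1+\theta^{-1})\|g-g'\|_{L^2}^2 .
\end{align*}
Since $\m$ is continuous, we may therefore assume that $g$ is continuous on $\overline\Omega$. Let $M=\|g\|_\infty$ and let $T$ be the truncation to $[-M,M]$. By Lemma \ref{lem:gamma} there is $h>0$ such that $\mu_s\ge\m(g)-\varepsilon/2$ for all $s\in[h,2h]$.

Let $\bar G$ be the average of $G_s$ with respect to a continuous probability density supported in $(h,2h)$, and put $J(v)=\bar G(v)+\|v-g\|_{L^2}^2$. Then $J(v)\ge\m(g)-\varepsilon/2$ whenever $|v|\le M$. Truncation decreases the integrands of $J$ pointwise. Hence Lemma \ref{lem:three} gives, for $k\ge3$,
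\begin{align*}
\lambda(F_g)\ge\lambda(J\circ T).
\end{align*}

We can write $\bar G(v)=\iint\Theta(x,y,v(x),v(y))\,dx\,dy$, where $\Theta$ is continuous and vanishes for $|x-y|\le h$. Let $k$ be a perfect square and divide $\Omega$ into $k$ equal squares $\Omega_i$. For $x_i\in \Omega_i$ and $t_i\in[-M,M]$ set
\begin{align*}
J_k(x,t)=\frac1{k^2}\sum_{i,j}\Theta(x_i,x_j,t_i,t_j)+\frac1k\sum_i\big(t_i-g(x_i)\big)^2 .
\end{align*}
By uniform continuity, for large $k$ this is within $\varepsilon/2$ of the value of $J$ at the function equal to $t_i$ on $\Omega_i$. So $J_k\ge\m(g)-\varepsilon$ everywhere.

For large $k$ we also have $\Theta=0$ when $x$ and $y$ lie in the same square. Then $J(Tv)$ is exactly the mean of $J_k\big(x,(Tv(x_i))_i\big)$ over $x\in\Omega_1\times\dots\times\Omega_k$. Thus $J\circ T-\m(g)+\varepsilon$ is a nonnegative $k$-point functional, and $\lambda(J\circ T)\ge\m(g)-\varepsilon$.
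\end{proof}

\end{document}
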